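\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage{fullpage}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OP}{\mathcal{O}_{\mathbb{P}^1}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Balanced rational curves on complete intersections in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

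\begin{abstract}
Let $X\subset\PP^n$ be a general nonlinear complete intersection of dimension at least $3$ over an algebraically closed field of any characteristic. We prove that $X$ contains a smooth rational curve of degree $e$ with balanced normal bundle whenever the expected dimension of the space of such curves is nonnegative. In particular, every degree occurs on Fano and on Calabi--Yau complete intersections of every type. In the Fano case, a single Zariski open set of complete intersections works for all degrees. We also prove a conjecture of Coskun and Riedl on rational normal curves in intersections of quadrics.
\end{abstract}

\maketitle

\section{Introduction}
A rational curve with balanced normal bundle deforms as freely as its degree permits. Coskun and Riedl \cite{CR} showed, in every characteristic, that a general Fano complete intersection in $\PP^n$ contains such curves of each degree $e\leq n$, provided that one of its equations has degree at least $3$. For intersections of $k$ quadrics with $n\geq 2k+1$ they obtained the degrees $e\leq n-1$. In this paper, we remove both the bound on $e$ and the Fano hypothesis, and we keep the characteristic arbitrary. The only restriction that remains is the one given by the dimension count.

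Throughout, $K$ is an algebraically closed field. Fix $k\geq 1$ and integers $2\leq d_1\leq\cdots\leq d_k$, and set $d=\sum d_i$ and $m=n-k$. A bundle $\bigoplus\OP(a_i)$ is {\em balanced} if any two of the $a_i$ differ by at most $1$. A smooth rational curve $C\subset X$ is {\em balanced} if $N_{C/X}$ is balanced. If $X\subset\PP^n$ is a smooth complete intersection of type $(d_1,\dots,d_k)$ and $C$ has degree $e$, the expected dimension of the Hilbert scheme of $X$ at $[C]$ is
$$\chi(N_{C/X})=e(n+1-d)+m-3.$$
Our main result reads as follows.

\begin{theorem*}
Let $m\geq 3$ and $e\geq 1$. A general complete intersection $X\subset\PP^n$ of type $(d_1,\dots,d_k)$ contains a balanced smooth rational curve $C$ of degree $e$ with $H^1(N_{C/X})=0$ if and only if
$$e(n+1-d)+m-3\geq 0.$$
More precisely:
\begin{enumerate}
\item If $d\leq n$, there is a dense Zariski open set of complete intersections, each of which contains balanced rational curves of all degrees $e\geq 1$.
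\item If $d=n+1$, then for each $e\geq 1$ the general $X$ contains a smooth rational curve of degree $e$ with normal bundle $\OP^{m-3}\oplus\OP(-1)^2$.
\item If $d\geq n+2$, the general $X$ contains balanced rational curves of all degrees $1\leq e\leq\frac{m-3}{d-n-1}$.
\end{enumerate}
\end{theorem*}

The inequality is clearly necessary for the vanishing of $H^1$, so the content of the theorem is the existence statement (see Theorems \ref{thm-fano} and \ref{thm-cy} and Corollary \ref{cor-low}). As an application, we settle the separable interpolation problem for rational curves on general Fano complete intersections. The case $q=2$ is the bound on very free curves in \cite{CR}.

\begin{corollary*}
Let $X$ be a general Fano complete intersection of dimension $m\geq 3$. For all $e,q\geq 1$, there is a family of smooth rational curves of degree $e$ on $X$ whose $q$-point evaluation map to $X^q$ is dominant and separable if and only if $e(n+1-d)\geq(q-1)(m-1)+2$.
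\end{corollary*}

The closest earlier results are due to Ran. On general Fano hypersurfaces he constructed balanced rational curves of degree $e\leq 2n-2$ \cite{Ran1}. In \cite{Ran2} he obtained, in any characteristic, all degrees $e\geq n-1$ on hypersurfaces of degree $n$, and certain arithmetic progressions of degrees on hypersurfaces of degree $3\leq d<n$. There the open set of hypersurfaces depends on $e$. Mioranci \cite{Mioranci} solved the analogous problem for the restricted tangent bundle on general Fano hypersurfaces. See \cite{CLVsurvey} for a survey. Over $\mathbb{C}$, part (2) is known for threefolds by the work of Clemens \cite{Clemens}, Katz \cite{Katz} and Ekedahl, Johnsen and Sommervoll \cite{EJS}. In higher dimension, Ran \cite{Ran3} proved it over $\mathbb{C}$ for the types $(n+1)$ and $(2,n-1)$ when $e\geq 2m+1$. Part (3) is the easiest case. It appears for hypersurfaces in \cite{Ran3}, and is largely implicit in \cite[\S\S 3, 4]{CR}.

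Balancedness can be lost under reduction modulo $p$, so the theorem does not follow from its characteristic zero case. Nor can ``general'' be replaced by ``smooth.'' It was known that special Fano hypersurfaces in positive characteristic may have no free curves of low degree \cite{Shen, Cheng}. We observe in Proposition \ref{prop-fermat} that in characteristic $2$ a Fermat cubic of dimension at least $3$ has no balanced rational curve of any degree. We leave two questions open. We do not know whether the open set in (2) can be chosen independently of $e$. When the expected dimension is negative, we do not rule out curves with $H^1(N_{C/X})\neq 0$ (compare the conjecture in \cite{Ran3}).

Our starting point is the following statement about rational normal curves.

\begin{theorem*}
Let $m\geq 2$ and let $R\subset\PP^n$ be a rational normal curve of degree $e\leq n$. A general complete intersection $X$ of type $(d_1,\dots,d_k)$ containing $R$ is smooth along $R$, and $N_{R/X}$ is balanced.
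\end{theorem*}

When all $d_i\geq 3$, this is \cite[Corollary 3.11]{CR}. For Fano intersections of quadrics and $e=n$, it is \cite[Conjecture 4.6]{CR}.

In the Fano case, we then raise the degree by attaching rational tails and smoothing, as in \cite{GHS, CR, Ran2}. If $n+1-d$ is prime to $m-1$, one tail at a time suffices. Otherwise, the effect of a tail on the normal bundle depends on second order data, which are difficult to control. The key step is to attach two tails and let the points of attachment collide. The second order terms disappear in the limit, in every characteristic.

In the Calabi--Yau case, we specialize $X$ to contain a quadrilateral of lines and wind a chain of $e$ lines around it. Chains covering a singular curve of genus one were used on K3 surfaces by Bryan and Leung \cite{BL}. In our situation, the normal bundle and the smoothing of the chain are both governed by the monodromy of the normal bundle of the quadrilateral, which we are able to prescribe.

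\subsection*{Organization of the paper} In \S\ref{sec-prelim}, we fix notation and record the deformation theory that we need. Rational normal curves are treated in \S\ref{sec-rnc}, which includes part (3) of the main theorem. We prove part (1) and its applications in \S\ref{sec-fano}, and part (2) in \S\ref{sec-cy}.

\section{Preliminaries}\label{sec-prelim}
In this section, we set up notation and recall how normal bundles behave under smoothing. General references are \cite{Kollar} and \cite[\S 2]{GHS}.

\subsection*{Notation} Put $r=m-1$ and $\iota=n+1-d$. The normal bundle of a smooth rational curve of degree $e$ in a complete intersection then has rank $r$ and degree $e\iota-2$. We write $\OO(1)$ for the hyperplane bundle and $\OP(a)$ for the line bundle of degree $a$ on a smooth rational curve. A rational normal curve of degree $e\leq n$ is a smooth rational curve of degree $e$ spanning a $\PP^e$.

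Let $\bA=\bigoplus_i H^0(\PP^n,\OO(d_i))$. For $F\in\bA$, let $X_F$ be the zero scheme of $F$, and let $X_F^\circ\subset X_F$ be the open set where the Jacobian has rank $k$. We say that $X_F$ is {\em smooth along} a curve if the curve lies in $X_F^\circ$. The $X_F^\circ$ are the fibers of a smooth morphism $\XX\to\bA$.

\subsection*{Modifications of vector bundles} A bundle $V$ on $\PP^1$ is balanced if and only if each of its twists has $h^0=0$ or $h^1=0$. This is an open condition in families. A balanced bundle of rank $r$ can be written as $\OP(a+1)^u\oplus\OP(a)^{r-u}$ with $0\leq u<r$. The first summand, which may be zero, is a canonical subbundle, and we call it the {\em upper subbundle}.

For $0\neq v\in V|_p$, let $V[p\to v]$ be the bundle of rational sections of $V$ that are regular away from $p$ and have at most a simple pole at $p$, in the direction $v$. If $V$ is balanced and $v$ is not in the upper subbundle, then $v$ spans the fiber of a summand $\OP(a)$. Hence
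\begin{equation}\label{eq-mod}
V[p\to v]\cong\OP(a+1)^{u+1}\oplus\OP(a)^{r-u-1}
\end{equation}
is balanced as well.

For a balanced curve $C\subset X$ and $p\in C$, we denote by $U_pC\subset T_pX$ the preimage of the fiber of the upper subbundle of $N_{C/X}$. Note that $T_pC\subset U_pC\neq T_pX$.

\subsection*{Normal bundles of trees} A {\em tree} is a connected nodal projective curve of arithmetic genus $0$. Let $f:\Gamma\to Y$ be an unramified map from a tree to a smooth variety. \'Etale locally, $f$ is the inclusion of a local complete intersection. It therefore has a normal bundle $N_{f/Y}$, whose formation is compatible with flat families. The first order deformations of $(\Gamma,f)$ are given by $H^0(N_{f/Y})$. The obstructions lie in $H^1(N_{f/Y})$, also when $Y$ moves in a smooth family.

Suppose that the components of $\Gamma$ are embedded by $f$. If a component $C$ meets the others at $p_1,\dots,p_j$, and the other branches have tangent vectors $v_1,\dots,v_j$, then
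\begin{equation}\label{eq-restrict}
N_{f/Y}|_C=N_{C/Y}[p_1\to v_1]\cdots[p_j\to v_j].
\end{equation}
At a node $p$ joining $B$ and $C$, the fibers of $N_{B/Y}$ and $N_{C/Y}$ have the same image in $N_{f/Y}|_p$, namely the hyperplane $T_pY/(T_pB+T_pC)$. Both facts are read off from local equations of a node, in any characteristic (see \cite[Lemma 2.6]{GHS}).

\begin{lemma}\label{lem-spread}
Assume that $e\iota+m-3\geq 0$. The pairs $(F,C)$, where $C\subset X_F^\circ$ is a balanced rational curve of degree $e$, form a scheme that is smooth over $\bA$. If one such pair exists over an extension of $K$, then the general $X_F$ contains such a curve.
\end{lemma}

\begin{proof}
These pairs form an open subscheme of the relative Hilbert scheme. A balanced bundle with $\chi\geq 0$ has $H^1=0$, which gives smoothness. Smooth morphisms are open.
\end{proof}

A smooth rational curve is {\em free} if its normal bundle is globally generated. We write $\PP T_X$ for the variety of tangent directions of $X$.

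\begin{lemma}\label{lem-comb}
Let $X$ be a smooth projective variety of dimension $r+1\geq 3$. Let $C,B_1,\dots,B_j$ be smooth free rational curves on $X$, and let $p_i\in C\cap B_i$ be distinct points with $T_{p_i}C\neq T_{p_i}B_i$. Let $f:\Gamma\to X$ be the tree obtained by gluing each $B_i$ to $C$ at $p_i$. Assume that:
\begin{enumerate}
\item $N_{f/X}|_{B_i}\cong\OP(a)^{r-\epsilon}\oplus\OP(a-1)^{\epsilon}$ for all $i$, where $\epsilon\in\{0,1\}$;
\item the bundle $N'\subset N_{f/X}|_C$ of sections whose value at each $p_i$ lies in the fiber of $\OP(a)^{r-\epsilon}$ is balanced;
\item $\deg N_{f/X}\geq r$.
\end{enumerate}
Then $f$ deforms to an embedding of $\PP^1$ with balanced normal bundle. If an open set $\Omega\subset\PP T_X$ contains a tangent direction of $C$, the new curve can be chosen to have a tangent direction in $\Omega$.
\end{lemma}

\begin{proof}
A tree of free curves can be smoothed \cite[II.7.6]{Kollar}. After an \'etale base change, the smoothing has a section through a smooth point of each component, so every line bundle on $\Gamma$ extends to it. Let $L$ have degree $l$ on $C$ and degree $-a$ on each $B_i$. On $B_i$, the bundle $N_{f/X}\otimes L$ has no $H^1$, and its sections map isomorphically to the subspace of the fiber at $p_i$ specified in (2). The Mayer--Vietoris sequence gives
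$$H^*(\Gamma,N_{f/X}\otimes L)\cong H^*(C,N'\otimes\OP(l)).$$
By semicontinuity, applied for the two values of $l$ that detect balancedness, a general member $g:\PP^1\to X$ of the smoothing is unramified with balanced normal bundle. The set $\Omega$ contains the tangent direction of $C$ at a general point, hence also a tangent direction of $g$.

By (3), $N_{g/X}$ is ample, and so is $g^*T_X$. Consider the deformations of $g$ that retain all these open properties. For $x\neq y$ in $\PP^1$, evaluation at $(x,y)$ is a smooth map from this space to $X\times X$. The noninjective maps therefore have codimension at least $\dim X-2>0$, and a general deformation is an embedding.
\end{proof}

\section{Rational normal curves in complete intersections}\label{sec-rnc}
In this section, we allow $m\geq 2$ and impose no condition on $\iota$. Our goal is the following theorem.

\begin{theorem}\label{thm-rnc}
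Let $R\subset\PP^n$ be a rational normal curve of degree $1\leq e\leq n$. For a general $F\in\bA$ vanishing on $R$, the scheme $X_F$ is smooth along $R$ and $N_{R/X_F}$ is balanced.
\end{theorem}

The essential case is that of quadrics. We will take linear combinations of $n-1$ quadrics of rank at most $3$ whose differentials along $R$ form a diagonal matrix. The next lemma computes the resulting kernel.

\begin{lemma}\label{lem-diagonal}
Let $(\alpha_{ij})$ be a $k\times(k+r)$ matrix over $K$ with all maximal minors nonzero. Let $\delta_1,\dots,\delta_{k+r}$ be nonnegative integers, and write $\sum\delta_j=br+\rho$ with $0\leq\rho<r$. Assume that $\delta_j\leq b+1$ for all $j$, with equality for at most $\rho$ indices. Then for general binary forms $g_j$ of degree $\delta_j$, the map
$$(\alpha_{ij}g_j):\bigoplus_j\OP(-\delta_j)\longrightarrow\OP^k$$
is surjective and has balanced kernel.
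\end{lemma}

\begin{proof}
The map is surjective exactly when at most $r$ of the $g_j$ vanish at any point. By openness, one example suffices. Let $W\subset K^{k+r}$ be the kernel of $(\alpha_{ij})$. It has dimension $r$, and any $r$ of the coordinates $w_j$ are independent on it. Multiplication by the $g_j$ identifies the kernel of our map with the sheaf of sections $w$ of $W\otimes\OP$ such that $g_j$ divides $w_j$ for every $j$.

Choose distinct points $z_0,\dots,z_b\in\PP^1$. Select $\rho$ indices with the largest $\delta_j$. These $\delta_j$ are positive, since otherwise $\sum\delta_j\leq(\rho-1)(b+1)<br+\rho$. Give each of the corresponding $g_j$ a zero at $z_0$. Each $g_j$ now needs $\delta_j'\leq b$ further zeros, where $\sum\delta_j'=br$. List the indices in order, with $j$ repeated $\delta_j'$ times, and assign the points $z_1,\dots,z_b$ cyclically to the entries of this list. Then every $g_j$ has simple zeros, and exactly $r$ of the forms vanish at each of $z_1,\dots,z_b$.

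The kernel thus consists of the sections of $W\otimes\OP(-z_1-\cdots-z_b)$ that satisfy $\rho$ independent linear conditions at $z_0$. It is isomorphic to $\OP(-b)^{r-\rho}\oplus\OP(-b-1)^\rho$.
\end{proof}

\begin{proposition}\label{prop-quadrics}
Theorem \ref{thm-rnc} holds when $d_1=\cdots=d_k=2$.
\end{proposition}

\begin{proof}
Let $y_e,\dots,y_{n-1}$ be linear forms cutting out the span of $R$. For each binary form $h(s,t)$ of degree $e$, choose a linear form $[h]$ that restricts to $h$ on $R$ and depends linearly on $h$. The fiber of $N^*_{R/\PP^n}\otimes\OO(1)$ at $(s_0:t_0)$ is the space of linear forms vanishing on the tangent line. If $g_1,\dots,g_{e-1}$ is a basis of the binary forms of degree $e-2$, this fiber has the basis
$$\theta_j=[(t_0s-s_0t)^2g_j]\quad(1\leq j<e),\qquad\theta_j=y_j\quad(e\leq j\leq n-1).$$
The $\theta_j$ therefore define an isomorphism $N_{R/\PP^n}\cong\OP(e+2)^{e-1}\oplus\OP(e)^{n-e}$.

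Choose also binary forms $g_e,\dots,g_{n-1}$ of degree $e$. The quadrics
$$q_j=[s^2g_j][t^2g_j]-[stg_j]^2\quad(1\leq j<e),\qquad q_j=[g_j]\,y_j\quad(e\leq j\leq n-1)$$
vanish on $R$, and in both cases the differential of $q_j$ at $(s_0:t_0)$ is $g_j(s_0,t_0)\theta_j$. Set $F_i=\sum_j\alpha_{ij}q_j$, with $(\alpha_{ij})$ as in Lemma \ref{lem-diagonal}. After twisting by $\OP(-2e)$, the map $dF:N_{R/\PP^n}\to\OP(2e)^k$ is the map of that lemma, with $\delta_j=e-2$ for $j<e$ and $\delta_j=e$ for $j\geq e$. General forms $g_1,\dots,g_{e-1}$ are a basis, so it only remains to check the numerical hypothesis.

We have $\sum\delta_j=e(n-3)+2$ and $r=n-k-1$. If $k\geq 2$ or $e\leq 2$, the sum is at least $er$, so $\delta_j\leq e\leq b$ for all $j$. If $k=1$ and $e\geq 3$, then $b=e-1$ and $\rho=n-e$, and exactly $\rho$ of the $\delta_j$ are equal to $b+1$.
\end{proof}

Equations of higher degree are now added one at a time, as in \cite[Proposition 3.5]{CR}. We use the following result, which holds in every characteristic.

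\begin{theorem}[{\cite[Theorem 3.1]{CR}}]\label{thm-CR}
Let $R\subset\PP^n$ be a rational normal curve of degree $e\leq n$, and let $l\geq 3$. The map $H^0(\II_{R/\PP^n}(l))\to\Hom(N_{R/\PP^n},\OP(el))$ that sends a form to its differential is surjective.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-rnc}]
We use induction on $k$. By Proposition \ref{prop-quadrics}, we may assume that $d_k\geq 3$. Let $Y$ be a general complete intersection of type $(d_1,\dots,d_{k-1})$ containing $R$, with $Y=\PP^n$ if $k=1$. Since $\Ext^1(\OP(ed_i),\OP(ed_k))=0$ for $i<k$, every map $N_{R/Y}\to\OP(ed_k)$ extends to $N_{R/\PP^n}$. By Theorem \ref{thm-CR}, it is induced by a form of degree $d_k$. So it suffices to find a surjection $N_{R/Y}\to\OP(ed_k)$ with balanced kernel.

Let $a_0\leq\cdots\leq a_r$ be the splitting type of $N_{R/Y}$. Let $b_1\leq\cdots\leq b_r$ be the balanced sequence with sum $\sum a_i-ed_k$. We claim that $b_i\leq a_{i-1}$. If $k=1$, then $\sum b_i=e(n+1-d_1)-2<er$, so $b_i\leq e\leq a_0$. If $k\geq 2$, the sequence $a_0,\dots,a_{r-1}$ is balanced by induction. Its sum is at least $\sum b_i$, because $a_r\leq e+2\leq ed_k$. This proves the claim.

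Map $\OP(b_i)$ to $\OP(a_{i-1})\oplus\OP(a_i)$ by $(s^{a_{i-1}-b_i},t^{a_i-b_i})$. The resulting map $\bigoplus\OP(b_i)\to N_{R/Y}$ has a power of $s$ and a power of $t$ among its maximal minors. Its cokernel is therefore a line bundle, necessarily $\OP(ed_k)$.
\end{proof}

\begin{corollary}\label{cor-low}
If $e\leq n$ and $e\iota+m-3\geq 0$, the general $X_F$ contains a balanced rational normal curve of degree $e$. In particular, part (3) of the main theorem holds.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm-rnc} with Lemma \ref{lem-spread}, noting that being a rational normal curve is an open condition. If $\iota<0$, the inequality $e\iota+m-3\geq 0$ forces $e\leq m-3<n$.
\end{proof}

\section{Balanced curves on Fano complete intersections}\label{sec-fano}
In this section, we assume that $m\geq 3$ and $\iota\geq 1$, and we prove the following theorem.

\begin{theorem}\label{thm-fano}
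There is a dense open set $\bA^\circ\subset\bA$ such that, for every $F\in\bA^\circ$ and every $e\geq 1$, the variety $X_F$ is smooth and contains a balanced rational curve of degree $e$.
\end{theorem}

\subsection*{Tails and good directions} Define integers $b\geq 1$ and $c\in\{1,2\}$ as follows.
\begin{itemize}
\item If $\gcd(\iota,r)=1$, put $c=1$, and let $b$ be the least positive integer such that $b\iota\equiv 1\pmod r$ and $b\iota>1$.
\item If $\gcd(\iota,r)\geq 2$, put $c=2$ and $b=r/\gcd(\iota,r)$.
\end{itemize}
We have $b\leq r+1$ in the first case and $2b\leq r$ in the second. In both cases
\begin{equation}\label{eq-numerics}
cb\leq r+1\qquad\text{and}\qquad b\iota-2=ar-c\ \text{ for some integer }a\geq 1.
\end{equation}
A {\em tail} is a balanced rational curve $B\subset X_F^\circ$ of degree $b$. Its normal bundle is $\OP(a)^{r-c}\oplus\OP(a-1)^c$. Thus $B$ is free, and $U_pB$ has codimension $c$ in $T_pX_F$.

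\begin{definition}
Let $p\in X_F^\circ$. The direction of a nonzero vector $w\in T_pX_F$ is {\em good} in the following cases.
\begin{enumerate}
\item We have $c=1$, and there is a tail $B$ through $p$ with $w\notin U_pB$.
\item We have $c=2$, and there are tails $B_1,B_2$ through $p$ with
$$U_pB_1+T_pB_2+\langle w\rangle=T_pX_F=U_pB_2+T_pB_1+\langle w\rangle.$$
\end{enumerate}
\end{definition}

Since tails are free, the scheme of pointed tails $(F,B,p)$ is smooth over $\XX$. The conditions in the definition are open on the fiber product over $\XX$ of $\PP T_{\XX/\bA}$ with $c$ copies of this scheme. Hence {\em the good directions form an open subset of} $\PP T_{\XX/\bA}$.

\subsection*{Raising the degree} The next proposition is the inductive step. For other uses of limits of elementary modifications, see \cite{ALY}.

\begin{proposition}\label{prop-step}
Let $X=X_F$ be smooth. If $X$ contains a balanced rational curve $C$ of degree $e\geq 2$ with a good tangent direction, then it contains such a curve of degree $e+cb$.
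\end{proposition}

\begin{proof}
Let $T_pC=\langle w\rangle$ be good. The curve $C$ is free, since $e\iota-2\geq 0$. We will attach $c$ tails to $C$ and apply Lemma \ref{lem-comb}, with $\Omega$ the set of good directions. Condition (3) of the lemma holds because $(e+cb)\iota-2\geq b\iota\geq r$.

\smallskip
\noindent{\em The case $c=1$.} Let $B$ be a tail through $p$ with $w\notin U_pB$. We first arrange that $T_pB\not\subset U_pC$. The scheme of tails through $p$ is smooth, with tangent space $H^0(N_{B/X}(-p))$ at $B$. The differential of the map $B\mapsto T_pB$ is the evaluation
$$H^0(N_{B/X}(-p))\longrightarrow N_{B/X}(-p)|_p=\Hom(T_pB,T_pX/T_pB).$$
Since $a\geq 1$, its image contains $\Hom(T_pB,U_pB/T_pB)$. If all nearby tails through $p$ were tangent to $U_pC$, we would get $U_pB\subset U_pC$. This is impossible, because $U_pB+\langle w\rangle=T_pX$ while $w\in U_pC\neq T_pX$.

So we may assume that $w\notin U_pB$ and $T_pB\not\subset U_pC$. Glue $B$ to $C$ at $p$. By (\ref{eq-mod}) and (\ref{eq-restrict}), the normal bundle of this tree is $\OP(a)^r$ on $B$ and is balanced on $C$. Lemma \ref{lem-comb} applies with $\epsilon=0$.

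\smallskip
\noindent{\em The case $c=2$.} Write $N=N_{C/X}$. We first describe the effect of a single tail $B$, attached at a point $q\in C$ with $T_qC\not\subset U_qB$. The image of $U_qB$ in $N|_q$ is a hyperplane $H$, which contains the image of $T_qB$. By (\ref{eq-mod}), the normal bundle of the tree restricts to $\OP(a)^{r-1}\oplus\OP(a-1)$ on $B$. The fiber $W$ of $\OP(a)^{r-1}$ at $q$ meets $T_qX/(T_qB+T_qC)$ exactly in the image of $U_qB$.

Let $x$ be a local parameter of $C$ at $q$. Let $u_1,\dots,u_r$ be a local frame of $N$ such that, at $q$, the vector $u_1$ spans the image of $T_qB$ and the vectors $u_1,u_3,\dots,u_r$ span $H$. On $C$, the normal bundle of the tree has the local frame $u_1/x,u_2,\dots,u_r$. The hyperplane $W$ is spanned by $u_3,\dots,u_r$ and $u_1/x+\kappa u_2$, for a unique scalar $\kappa$. Hence the bundle $N'$ of Lemma \ref{lem-comb} has the local frame
\begin{equation}\label{eq-frame}
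\frac{u_1}{x}+\kappa u_2,\quad xu_2,\quad u_3,\ \dots,\ u_r.
\end{equation}
In a family of such data the hyperplanes $W$ form a subbundle, so $\kappa$ is a regular function on the base.

Now let $B_1,B_2$ be tails which show that $w$ is good. Since $B_2$ is free, there are an \'etale map $(T,0)\to(C,p)$, $t\mapsto p_t$, and a family of tails $B_{2,t}\ni p_t$ with $B_{2,0}=B_2$. We shrink $T$ around $0$ whenever needed. For $t\neq 0$, attach $B_1$ at $p$ and $B_{2,t}$ at $p_t$, and let $N'_t$ be the resulting bundle on $C$. We claim that $N'_t$ specializes to $N$ at $t=0$.

Let $z$ be a local parameter of $C$ at $p$. Near $(p,0)$ on $C\times T$, set $x=z$ and $y=z-z(p_t)$. The tails determine a line and a hyperplane $H_1$ in the pullback of $N$ along $\{x=0\}$, and a line and a hyperplane $H_2$ along $\{y=0\}$. Extend $H_1$ and $H_2$ to subbundles near $(p,0)$, and extend generators of the two lines to sections $u_1$ of $H_1$ and $u_2$ of $H_2$. Since $w$ is good, we have $u_2\notin H_1$ and $u_1\notin H_2$ at $(p,0)$. A frame $u_3,\dots,u_r$ of $H_1\cap H_2$ therefore completes $u_1,u_2$ to a frame of the pullback of $N$.

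By (\ref{eq-frame}), there are regular functions $\kappa_1,\kappa_2$ on $T$ such that $N'_t$ is generated by $u_3,\dots,u_r$ together with
$$\frac{u_1}{x}+\kappa_1u_2,\ \ xu_2\quad\text{near }p,\qquad\qquad\frac{u_2}{y}+\kappa_2u_1,\ \ yu_1\quad\text{near }p_t.$$
The $\kappa_i$ are regular also at $t=0$, since each of them is defined using only one tail. Consider the rational sections
$$\sigma_1=y\left(\frac{u_1}{x}+\kappa_1u_2\right),\qquad\sigma_2=x\left(\frac{u_2}{y}+\kappa_2u_1\right).$$
For $t\neq 0$, they are regular sections of $N'_t$ near both $p$ and $p_t$. Moreover,
$$\sigma_1\wedge\sigma_2=(1-\kappa_1\kappa_2xy)\,u_1\wedge u_2,$$
whereas each of the two pairs of generators above has wedge product $\pm u_1\wedge u_2$. Thus, on a neighborhood of $(p,0)$, the sections $\sigma_1,\sigma_2,u_3,\dots,u_r$ span a free module that restricts to $N'_t$ for $t\neq 0$ and agrees with the pullback of $N$ off $\{xy=0\}$. Gluing it to that pullback, we obtain a vector bundle on $C\times T$ whose fibers for $t\neq 0$ are the $N'_t$.

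On the fiber $t=0$ we have $x=y=z$, so
$$\sigma_1=u_1+\kappa_1zu_2,\qquad\sigma_2=u_2+\kappa_2zu_1.$$
Together with $u_3,\dots,u_r$, these form a frame of $N$ near $p$. This proves the claim. Since $N$ is balanced, so is $N'_t$ for general $t$, and Lemma \ref{lem-comb} applies with $\epsilon=1$.
\end{proof}

\subsection*{The base cases} We must show that rational normal curves have good tangent directions. The following lemma lets us add a curve to $X_F$ without changing the normal bundles of the curves already chosen.

\begin{lemma}\label{lem-add}
Let $\Lambda\subset\PP^n$ be a linear space with ideal $I_\Lambda$. Let $p\in\Lambda\cap X_F^\circ$ and $v\in T_pX_F\setminus T_p\Lambda$, and let $1\leq e\leq n-\dim\Lambda$. Then there is $F'\in\bA$ with $F'\equiv F\pmod{I_\Lambda^2}$ such that $X_{F'}$ contains a rational normal curve of degree $e$ that is tangent to $v$ at $p$ and whose span meets $\Lambda$ only in $p$. The differentials of $F$ and $F'$ agree along $\Lambda$.
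\end{lemma}

\begin{proof}
Choose any rational normal curve $R\subset\PP^n$ with these properties. The linear forms in $I_\Lambda$ restrict onto $H^0(\OO(1)|_R(-p))$. Hence the forms of degree $d_i\geq 2$ in $I_\Lambda^2$ restrict onto $H^0(\OO(d_i)|_R(-2p))$. This space contains $F_i|_R$, because $v$ is tangent to $X_F$.
\end{proof}

Let $J_e$ be the variety of pairs $(F,R)$, where $R\subset X_F$ is a rational normal curve of degree $e$. It is a vector bundle over the space of rational normal curves, so it is irreducible. The variety $I_e$ of triples $(F,R,p)$ with $(F,R)\in J_e$ and $p\in R\cap X_F^\circ$ is then irreducible as well.

\begin{proposition}\label{prop-base}
For $1\leq e\leq n$ and a general $(F,R,p)\in I_e$, the direction $T_pR$ is good.
\end{proposition}

\begin{proof}
By openness, one example suffices for each $e$. We start with $e=1$. Let $B_1$ be a rational normal curve of degree $b\leq m<n$, with span $\Lambda_1$, and let $p\in B_1$. Let $F$ be general among the tuples vanishing on $B_1$. By Theorem \ref{thm-rnc}, $B_1$ is a tail. The ideal of $B_1$ is generated in degree at most $2$, so $T_pX_F$ is a general $m$-dimensional subspace containing $T_pB_1$. In particular, it does not lie in $T_p\Lambda_1$. Choose $v\in T_pX_F$ outside $U_pB_1\cup T_p\Lambda_1$. If $c=1$, Lemma \ref{lem-add} adds a line with the good direction $v$, and we are done.

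If $c=2$, use Lemma \ref{lem-add} to add a rational normal curve $B_2$ of degree $b$ tangent to $v$. The span $\Lambda$ of $B_1\cup B_2$ has dimension $2b<m$. Choose $w\in T_pX_F$ outside $T_p\Lambda$ and outside the hyperplane $U_pB_1+T_pB_2$. Apply the lemma again to add the line $\ell$ with direction $w$. Now consider the vector space of all $F$ vanishing on $B_1\cup B_2\cup\ell$. We have shown that the open condition
$$B_1\text{ is a tail in }X_F^\circ\quad\text{and}\quad U_pB_1+T_pB_2+T_p\ell=T_pX_F$$
holds somewhere on this space. The tangent spaces at $p$ of the spans of $B_1$, $B_2$ and $\ell$ are independent, so a projective transformation fixes $p$ and $\ell$ and exchanges $B_1$ with $B_2$. Hence the condition with the indices exchanged also holds on a nonempty open set. For $F$ in the intersection, $T_p\ell$ is good.

Next assume the proposition for some $e<n$. We claim that for general $(F,R)\in J_e$, there is a line in $X_F$ that meets $R$ and is not in its span. To see this, start with a line $\ell$, a point $q\in\ell$ and a general $F$ vanishing on $\ell$. By Theorem \ref{thm-rnc}, $\ell$ is balanced. For $v\in T_qX_F\setminus U_q\ell$, the bundle $N_{\ell/X_F}[q\to v]$ is balanced of degree $\iota-1\geq 0$. Its twist by $-q$ thus has no $H^1$. This twist is the kernel of $N_{\ell/X_F}\to T_qX_F/(T_q\ell+\langle v\rangle)$. It follows that $H^1(N_{\ell/X_F})=0$ and that
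\begin{equation}\label{eq-transverse}
H^0(N_{\ell/X_F})\longrightarrow T_qX_F/(T_q\ell+\langle v\rangle)\quad\text{is surjective.}
\end{equation}
By Lemma \ref{lem-add} with $\Lambda=\ell$, we may assume that $X_F$ contains a rational normal curve $R$ of degree $e$, tangent to $v$ at $q$, whose span does not contain $\ell$. The scheme of pointed lines is smooth over $\bA$ at $(F,\ell,q)$. By (\ref{eq-transverse}), the evaluation map from its fiber over $F$ to $X_F$ is transverse to $R$ there. Consequently, the scheme of tuples $(F,R,\ell,q)$ with $q\in R\cap\ell$ is smooth over $J_e$ at our point. Since smooth maps are open, the claim follows.

Take a general $(F,R,p)\in I_e$ and such a line $\ell$, with $p\notin\ell$. The curve $R\cup\ell$ is a flat limit of rational normal curves of degree $e+1$. The forms of degree $d_i$ restrict onto $H^0(\OO(d_i)|_{R\cup\ell})$: they restrict onto $H^0(\OO(d_i)|_R)$, and those vanishing on the span of $R$ give all sections on $\ell$ that vanish at the node. So $F$ extends along this family of curves. The good direction $(F,p,T_pR)$ is therefore a limit of directions coming from $I_{e+1}$, and by openness some of these are good.
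\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fano}]
Let $1\leq e\leq n$. By Theorem \ref{thm-rnc} and Proposition \ref{prop-base}, there is a dense open subset of $I_e$ on which $R\subset X_F^\circ$ is balanced and $T_pR$ is good. By Lemma \ref{lem-spread}, its image in $\bA$ is open and dense. Let $\bA^\circ$ be the intersection of these $n$ images with the locus of smooth complete intersections.

Let $F\in\bA^\circ$. Then $X_F$ contains a balanced line. By (\ref{eq-numerics}), every $e\geq 2$ has the form $e_0+jcb$ with $j\geq 0$ and $2\leq e_0\leq r+2\leq n$. Start with a balanced rational normal curve of degree $e_0$ having a good tangent direction, and apply Proposition \ref{prop-step} $j$ times.
\end{proof}

\subsection*{An application and a counterexample} We now deduce the corollary stated in the introduction, and then show that the generality of $X$ is needed.

\begin{corollary}
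Let $F\in\bA^\circ$ and $e,q\geq 1$. There is a family of smooth rational curves of degree $e$ on $X=X_F$ with dominant and separable $q$-point evaluation map if and only if $e\iota\geq(q-1)r+2$.
\end{corollary}

\begin{proof}
If the inequality holds, a balanced curve $C$ of degree $e$ has $H^1(N_{C/X}(-p_1-\cdots-p_q))=0$ for distinct points $p_i$. The evaluation map is then smooth at $(C,p_1,\dots,p_q)$. Conversely, for a general pointed member of a family as in the statement, $H^0(N_{C/X})\to\bigoplus_iN_{C/X}|_{p_i}$ is surjective. Every summand of $N_{C/X}$ then has degree at least $q-1$.
\end{proof}

The next argument extends the parity obstruction for curves in projective space in characteristic $2$, observed by Coskun, Larson and Vogt \cite{CLV}.

\begin{proposition}\label{prop-fermat}
Suppose that $K$ has characteristic $2$ and $n\geq 4$. The smooth cubic $X=\{x_0^3+\cdots+x_n^3=0\}$ contains no balanced rational curve.
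\end{proposition}

\begin{proof}
Parameterize a smooth rational curve $C\subset X$ by a vector $f(t)$ of polynomials, and write $f=g(t^2)+th(t^2)$, so that $f'=h(t^2)$. Consider the subbundles
$$N^*_{X/\PP^n}|_C\otimes\OO(1)\subset N^*_{C/\PP^n}\otimes\OO(1)\subset\OO_C^{n+1}.$$
Generically, the first is spanned by $(f_0^2,\dots,f_n^2)$. The second is the annihilator of $f$ and $f'$, that is, of $g(t^2)$ and $h(t^2)$. Both generic fibers are defined over $K(t^2)$. A subbundle is determined by its generic fiber, so both subbundles are pulled back under $t\mapsto t^2$. Hence all summands of their quotient $N^*_{C/X}\otimes\OO(1)$ have even degree. Since $\iota=r$, this bundle has degree $2$. As its rank is $r\geq 2$, it is not balanced.
\end{proof}

\section{Balanced curves on Calabi--Yau complete intersections}\label{sec-cy}
In this section, we assume that $m\geq 3$ and $d=n+1$. The following theorem completes the proof of the main theorem.

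\begin{theorem}\label{thm-cy}
For each $e\geq 1$, the general $X_F$ contains a smooth rational curve of degree $e$ with normal bundle $\OP^{r-2}\oplus\OP(-1)^2$.
\end{theorem}

Fix $e$, and choose $\lambda\in K^*$ with $\lambda^i\neq 1$ for $1\leq i\leq 2e$. This is possible because $K$ is infinite.

\subsection*{Complete intersections containing a quadrilateral} Let $E\subset\PP^n$ be the complete intersection curve defined by
$$Q=(x_0x_2,\ x_1x_3,\ x_4,\ \dots,\ x_n).$$
It is a cycle of four lines, whose nodes are the coordinate points $p_0,p_1,p_2,p_3$. We read the indices of these points and of $x_0,\dots,x_3$ modulo $4$. The equations $Q$ identify $N_{E/\PP^n}$ with
$$A=\OO_E(2)^2\oplus\OO_E(1)^{n-3}.$$
A bundle on $E$ that is trivial on each line is determined by its monodromy, the automorphism of the fiber at $p_0$ obtained by transporting constant sections around the cycle. Let $\LL$ be the line bundle with monodromy $\lambda$.

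\begin{lemma}\label{lem-monodromy}
Let $N=\LL\oplus\LL^{-1}\oplus\OO_E^{r-2}$. There is an exact sequence
$$0\longrightarrow N\longrightarrow A\stackrel{\psi}{\longrightarrow}\bigoplus_{i=1}^k\OO_E(d_i)\longrightarrow 0$$
such that the projection $N\to\OO_E(1)^{n-3}$ is nonzero at $p_2$.
\end{lemma}

\begin{proof}
Since $d=n+1$, we can group the summands of $A$ as $A=\bigoplus A_i$ with $\det A_i=\OO_E(d_i)$. If $k\geq 2$, we put one copy of $\OO_E(2)$ in each of $A_1$ and $A_2$. The ranks of the $A_i$ are then $d_1-1,d_2-1,d_3,\dots,d_k$.

Let $N_i$ be a sum of $\operatorname{rk}A_i-1$ line bundles of degree zero on every line, with $\det N_i=\OO_E$. A line bundle of positive degree on each line of $E$ is globally generated, and hence so is $N_i^*\otimes A_i$. Noninjective matrices of this size have codimension $2$, so a general map $N_i\to A_i$ is injective on every fiber. Taking determinants, we see that its cokernel is $\OO_E(d_i)$. If some $A_i$ has rank at least $3$, we take that $N_i$ to be the sum of $\LL\oplus\LL^{-1}$ and a trivial bundle, and we take the others to be trivial. Such an $A_i$ has a summand $\OO_E(1)$, so the last assertion holds for a general map.

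Suppose that all $A_i$ have rank at most $2$. As $\sum(\operatorname{rk}A_i-1)=r\geq 2$, the type is either $(3,3)$, or $(2,\dots,2)$ with $k\geq 4$. In both cases, two of the $A_i$ are equal to $\OO_E(l)\oplus\OO_E(1)$, with $l=2$ or $l=1$ respectively. We treat the other $A_i$ as above, with trivial $N_i$. On the sum of these two, we use the map
$$\OO_E(l)^2\oplus\OO_E(1)^2\to\OO_E(l+1)^2,\qquad(\alpha,\beta)\mapsto(x_0M_0+x_2M_2)\alpha-(x_1^lM_1+x_3^lM_3)\beta,$$
where
$$M_0=M_1=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad M_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad M_3=\begin{pmatrix}1&0\\0&\lambda\end{pmatrix}.$$
On the line through $p_i$ and $p_j$, with $i$ even and $j$ odd, this map is surjective. Its kernel is trivialized by the sections $(x_j^l\alpha_0,x_i\beta_0)$, where $\alpha_0,\beta_0\in K^2$ and $M_i\alpha_0=M_j\beta_0$. Such a section has value $(0,\beta_0)$ at $p_i$ and $(\alpha_0,0)$ at $p_j$. In particular, the last assertion holds. Moreover, for every $j$ the transport from $p_j$ to $p_{j+1}$ is $M_j^{-1}M_{j+1}$. The monodromy of the kernel is thus $M_3^{-1}M_2^{-1}M_3M_2=\operatorname{diag}(\lambda,\lambda^{-1})$, as required.
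\end{proof}

Let $\pi:\widetilde E\to E$ be the covering of $E$ by an infinite chain of lines, with nodes $\tilde p_j$ over $p_j$ for $j\in\mathbb{Z}$. Let $\gamma$ be the deck transformation with $\gamma(\tilde p_j)=\tilde p_{j+4}$. The bundle $\pi^*N$ is trivial. Its space of sections $V$ has dimension $r$, and contains nonzero elements $s_+,s_-$ with $\gamma^*s_\pm=\lambda^{\pm1}s_\pm$.

For a section $\sigma$ of $\pi^*A$ near $\tilde p_j$, take its component corresponding to the equation $x_{j-1}x_{j+1}$, divide by $x_j^2$, and let $\tau_j(\sigma)\in K$ be the value at $\tilde p_j$. This number measures whether $\sigma$ smooths the node. Restricting to $V$, we obtain linear forms satisfying
\begin{equation}\label{eq-period}
\tau_{j+4}(s_\pm)=\lambda^{\pm1}\tau_j(s_\pm).
\end{equation}

\begin{lemma}\label{lem-tau}
After changing the sequence of Lemma \ref{lem-monodromy} by a general automorphism of $A$, we have $\tau_j(s_\pm)\neq 0$ for all $j$, and $\tau_0,\tau_e$ are linearly independent on $V$.
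\end{lemma}

\begin{proof}
For $h\in\End(A)$, let $\tau_j^h\in V^*$ be the form $s\mapsto\tau_j(hs)$. The automorphisms are dense in the vector space $\End(A)$, and by (\ref{eq-period}) we are imposing finitely many open conditions. So it suffices to satisfy each condition by some endomorphism.

The bundle $A^*\otimes\OO_E(2)$ is globally generated, and $V$ injects into the fiber of $\pi^*A$ at $\tilde p_j$. Hence the linear map $h\mapsto\tau_j^h$ is onto $V^*$. This gives the first assertion. If $4$ divides $e$, the second assertion follows from the first and (\ref{eq-period}), because $\lambda^{e/4}\neq\lambda^{-e/4}$.

If $4$ does not divide $e$, there is an endomorphism $h_0$ with $\tau_0^{h_0}=0$ and $\tau_e^{h_0}\neq 0$. For odd $e$, this holds because $\tau_0$ and $\tau_e$ involve different summands of $A$. For $e\equiv 2\pmod 4$, take the multiplication by $x_2$ from a summand $\OO_E(1)$ to the summand of $x_1x_3$. A suitable summand exists by the last assertion of Lemma \ref{lem-monodromy}. Since $r\geq 2$, we can choose $h_1$ with $\tau_0^{h_1}\wedge\tau_e^{h_0}\neq 0$. Then $\tau_0^h\wedge\tau_e^h$ takes different values at $h=h_1$ and $h=h_0+h_1$, so it is not identically zero.
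\end{proof}

Fix a sequence as in Lemma \ref{lem-tau}. Since $E$ is a complete intersection curve, all sections of $\OO_E(l)$ lift to $\PP^n$, for every $l$. Lift the entries of $\psi$ to forms, and set $F=\psi Q\in\bA$. Along $E$ we have $dF=\psi\circ dQ$. The image of $dQ$ is the whole fiber of $A$ at a smooth point of $E$, and is the hyperplane $\ker\tau_j$ at $p_j$. As $\tau_j$ is nonzero on the fiber of $N=\ker\psi$, this hyperplane still surjects under $\psi$. Therefore $X_F$ is smooth along $E$, and $N_{E/X_F}=N$.

\subsection*{Smoothing a chain of lines} Let $\Gamma\subset\widetilde E$ be the chain of $e$ lines from $\tilde p_0$ to $\tilde p_e$, and let $f:\Gamma\to X_F^\circ$ be the restriction of $\pi$. This map is unramified. It is \'etale over $E$ except at the two ends, where it covers only one branch of a node. Evaluating normal vectors on the equations $Q$ identifies $N_{f/\PP^n}$ with the subsheaf of $f^*A$ defined by $\tau_0=\tau_e=0$. For example, near $\tilde p_0$ we may set $x_0=1$, and then $dQ=(dx_2,x_1dx_3,dx_4,\dots,dx_n)$ on $\Gamma$. We obtain an exact sequence
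$$0\longrightarrow N_{f/X_F}\longrightarrow V\otimes\OO_\Gamma\xrightarrow{\ (\tau_0,\tau_e)\ }K_{\tilde p_0}\oplus K_{\tilde p_e}\longrightarrow 0.$$
By Lemma \ref{lem-tau}, for any smooth point $z\in\Gamma$ we have
\begin{equation}\label{eq-vanishing}
H^1(N_{f/X_F})=0\qquad\text{and}\qquad H^0(N_{f/X_F}(-z))=0.
\end{equation}
It remains to smooth $\Gamma$ to an embedded curve, for which we deform $F$ as well.

\begin{lemma}\label{lem-sigma}
There are $\sigma_0\in H^0(E,A)$ and $s\in s_++Ks_-$ such that $\sigma=\pi^*\sigma_0+s$ satisfies $\tau_0(\sigma)=\tau_e(\sigma)=0$, and $\tau_j(\sigma)\neq 0$ for $0<j<e$.
\end{lemma}

\begin{proof}
Using the sections $x_j^2$ of the summands $\OO_E(2)$, we can make $c_j=\tau_j(\pi^*\sigma_0)$ any sequence of period $4$. Choosing $c_j$ general takes care of the indices $j$ that are not congruent to $0$ or $e$ modulo $4$.

If $4$ does not divide $e$, take $s=s_+$, $c_0=-\tau_0(s_+)$ and $c_e=-\tau_e(s_+)$. Then
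$$\tau_{4i}(\sigma)=(\lambda^i-1)\tau_0(s_+),\qquad\tau_{e-4i}(\sigma)=(\lambda^{-i}-1)\tau_e(s_+).$$
If $e=4l$, rescale $s_-$ so that $\tau_0(s_-)=\tau_0(s_+)$. Take $s=s_++\lambda^ls_-$ and $c_0=-\tau_0(s)$. Then
$$\tau_{4i}(\sigma)=(\lambda^i+\lambda^{l-i}-1-\lambda^l)\tau_0(s_+)=-(1-\lambda^i)(1-\lambda^{l-i})\tau_0(s_+).$$
In both cases, the assertion follows from the choice of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cy}]
The section $\sigma$ of Lemma \ref{lem-sigma} restricts to an element of $H^0(N_{f/\PP^n})$. It defines a deformation of $f:\Gamma\to\PP^n$ over $K[t]/(t^2)$, under which $Q$ pulls back to $t\sigma$. Choose $G\in\bA$ with $G|_E=\psi(\sigma_0)$. Since $\psi(s)=0$, the tuple $F=\psi Q$ pulls back to $tf^*G$. So the deformation lies in $X_{F-tG}$. By (\ref{eq-vanishing}), it extends to all orders. Since $f^*\OO(1)$ is ample, the formal deformation is algebraizable. We obtain a flat projective curve $\mathcal{C}$ over $K[[t]]$ with special fiber $\Gamma$, and an unramified map $\varphi:\mathcal{C}\to X^\circ_{F-tG}$ extending $f$. By construction,
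\begin{equation}\label{eq-Q}
\varphi^*Q=t\,\Sigma,\qquad\Sigma|_\Gamma=\sigma|_\Gamma,
\end{equation}
for a section $\Sigma$ of $\varphi^*(\OO(2)^2\oplus\OO(1)^{n-3})$.

At a node $\tilde p_j$ of $\Gamma$, the functions $x_{j-1}/x_j$ and $x_{j+1}/x_j$ are coordinates on the two branches. By (\ref{eq-Q}) and $\tau_j(\sigma)\neq 0$, their product on $\mathcal{C}$ is $t$ times a unit. Thus every node is smoothed, and the geometric generic fiber $C$ of $\mathcal{C}$ is $\PP^1$. By (\ref{eq-vanishing}) and semicontinuity, all summands of its normal bundle have degree $0$ or $-1$. The total degree is $-2$, so the normal bundle is $\OP^{r-2}\oplus\OP(-1)^2$.

Finally, we show that $\varphi$ is injective on $C$. Otherwise, after a finite extension of $K[[t]]$, there are two distinct sections $\xi,\xi'$ of $\mathcal{C}$ with $\varphi\circ\xi=\varphi\circ\xi'$. The diagonal of an unramified map is open, so these sections meet $\Gamma$ in distinct points $\xi_0,\xi_0'$. These points have the same image in $E$. Hence $\xi_0'=\gamma^i\xi_0$ for some $i$ with $1\leq|i|\leq e/4$. Pulling (\ref{eq-Q}) back along both sections and dividing by $t$, we find that $\sigma(\xi_0)=\sigma(\xi_0')$ in the fiber of $A$ at $f(\xi_0)$. In other words,
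$$(\gamma^i)^*\sigma-\sigma=(\gamma^i)^*s-s$$
vanishes at $\xi_0$. But this is an element of $V$ in which $s_+$ has the coefficient $\lambda^i-1\neq 0$, and nonzero elements of $V$ vanish nowhere. This contradiction shows that $C$ is embedded. The theorem now follows from Lemma \ref{lem-spread}.
\end{proof}

\end{document}
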